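\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{\bf Finiteness of the random Conley decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}

Conley's theorem and its random version describe the chain recurrent set in terms of attractors, but put no limit on their number. We show that for a stochastic differential equation on a closed connected $d$-manifold, with arbitrary drift and at least two generic noise fields, the random local attractors are finite in number and totally ordered by inclusion. Thus there is a finest Morse decomposition, with at most $d+1$ Morse sets. Their number is also bounded by the number of distinct indices of any Morse function on the manifold, so it is at most two on a sphere. The same holds for additive noise on a torus with generic drift. The bound $d+1$ is attained in every dimension.

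\section{Introduction and main result}

A basic aim of the qualitative theory of dynamical systems is to cut the phase space into indecomposable recurrent pieces and to describe the orbits that connect them. Conley \cite{Con} showed that this can be done for every flow on a compact metric space. We recall his result. An attractor $A$ has a basin $B(A)$, whose complement $R$ is the dual repeller, and the chain recurrent set is
\begin{equation}\label{con}
\mathcal{CR}=\bigcap\,[A\cup R],
\end{equation}
where $A$ ranges over all attractors. A finite chain of attractors gives a Morse decomposition, and longer chains give finer decompositions.

The refinement need not stop. For example, $\dot x=e^{-1/x^2}\sin(1/x)$ has infinitely many attractors near the origin. Nor can this always be cured by passing to a generic system. Locally generic diffeomorphisms can have infinitely many sinks \cite{New}, or uncountably many chain components \cite{BD}.

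Morse decompositions for random dynamical systems were introduced by Ochs \cite{Och} and by Crauel, Duc and Siegmund \cite{CDS}. Liu \cite{Liu1,Liu2,Liu3} proved the random version of (\ref{con}) and constructed complete Lyapunov functions. These results include deterministic systems as a special case, so they leave open whether noise makes the decomposition finite.

Several finiteness results point in this direction. They concern stationary measures \cite{Ara}, random sinks and synchronization \cite{LeJ,FGS}, and invariant measures on the circle \cite{Cra}. None of them controls recurrent sets of saddle type. For projectivized \emph{linear} systems, Al-Qaiwani, Callaway and Rasmussen \cite{ACR} proved a random version of Selgrade's theorem \cite{Sel}: on $\mathbb{RP}^d$ there is a finest Morse decomposition, with at most $d+1$ sets. In this paper we obtain that conclusion for nonlinear equations on arbitrary closed manifolds.

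Let $M$ be a closed connected smooth manifold of dimension $d\ge1$. Let $\varphi$ be the random dynamical system generated by the Stratonovich equation
\begin{equation}\label{sde}
dx=V_0(x)\,dt+\sum_{i=1}^mV_i(x)\circ dW^i
\end{equation}
with $C^\infty$ coefficients. Let $G$ be the group of smooth diffeomorphisms of $M$ isotopic to the identity, with the topology of uniform convergence. We use two nondegeneracy conditions.

\begin{itemize}
\item[(H1)] The maps $x(0)\mapsto x(n)$ of the control system $\dot x=V_0+\sum u_i(t)V_i$, where $n\in\mathbb N$ and $u$ is piecewise constant, are dense in $G$.
\item[(H2)] Let $\mathcal L$ be the smallest Lie algebra which contains $V_1,\dots,V_m$ and is stable under $[V_0,\cdot]$. At some point of $M$, every $1$-jet of a vector field is the $1$-jet of an element of $\mathcal L$.
\end{itemize}

\begin{theorem}\label{main}
{\bf (Finite random Conley decomposition).} Assume (H1) and (H2). Up to almost sure equality, $\varphi$ has only finitely many random local attractors, and they form a chain
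\[
\emptyset=A_0(\omega)\subsetneq A_1(\omega)\subsetneq\dots\subsetneq A_p(\omega)=M.
\]
For every Morse function on $M$, the number $p$ is at most the number of distinct indices of its critical points. In particular $p\le d+1$.

The repeller $R_j$ dual to $A_j$ is independent of $A_j$, and their Hausdorff dimensions add up to at most $d$. The sets $C_j=A_j\cap R_{j-1}$ form the finest Morse decomposition of $\varphi$, and
\[
\mathcal{CR}_\varphi(\omega)=C_1(\omega)\cup\dots\cup C_p(\omega)\qquad\text{almost surely}.
\]
\end{theorem}

\begin{theorem}\label{gen}
For every $m\ge2$ there is a $C^\infty$-residual set of tuples $(V_1,\dots,V_m)$ such that (H1) and (H2) hold for $(V_0,\sigma V_1,\dots,\sigma V_m)$, for every drift $V_0$ and every $\sigma\ne0$.
\end{theorem}

So an arbitrarily small generic noise reduces the Conley decomposition of any smooth flow to at most $d+1$ pieces. There are at most $2$ on $S^d$ and at most $n+1$ on $\mathbb{CP}^n$. No hyperbolicity and no condition on Lyapunov exponents is assumed. In Section 4 we verify (H1) and (H2) for additive noise on $\mathbb T^d$ with generic drift, and we show that $p=d+1$ occurs for every $d$.

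The proof has three parts. First, attractors depend only on the past and repellers only on the future. An attractor and its repeller are thus independent and disjoint, which bounds the sum of their dimensions by $d$. Second, if an attractor $B$ is not contained in $A$, then no isotopy moves $B$ off the repeller of $A$, which bounds dimensions from below. These two estimates leave a borderline case of complementary integer dimensions. We exclude it by showing that the noise would then create a horseshoe.

\section{Preliminaries}

Let $(\Omega,\mathcal F,\PP)$ be the completed two-sided Wiener space and $\theta$ the time-one shift. We regard the increments on the intervals $[n,n+1]$ as independent coordinates of $\omega$. Those with $n<0$ are the \emph{past}, and the others are the \emph{future}. We write $\varphi_n(\omega)=\varphi(n,\omega)$; see \cite{Ar} for generalities.

The compact subsets of $M$ form a compact space $\mathcal K$ under the Hausdorff metric, with $\emptyset$ as an isolated point. A \emph{random compact set} is a measurable map $\Omega\to\mathcal K$, and a \emph{random open set} is the complement of one. We write $K^\e$ for the open $\e$-neighbourhood of $K$ and $\dim$ for Hausdorff dimension, with $\dim\emptyset=-\infty$.

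\begin{definition}\label{def}
{\rm (\cite{Liu1})} For a random open set $U$ put
\[
U_n(\omega)=\overline{\bigcup_{j\ge n}\varphi_j(\theta^{-j}\omega)U(\theta^{-j}\omega)}.
\]
We call $U$ a \emph{random pre-attractor} if $U_{T(\omega)}(\omega)\subset U(\omega)$ for some finite random variable $T$. Its \emph{random local attractor} and the \emph{dual repeller} are
\[
A(\omega)=\bigcap_nU_n(\omega),\qquad
R(\omega)=\{x:\varphi_n(\omega)x\notin U(\theta^n\omega)\text{ for all }n\ge0\}.
\]
We call $(A,R)$ a \emph{pair}.
\end{definition}

\begin{remark}\rm
We use integer times, which can only enlarge the class of pairs. A continuous-time pre-attractor in the sense of \cite{Liu1} is also one in the above sense. Its attractor is unchanged, being invariant and contained in $U$. Its basin is unchanged by the recurrence argument in Lemma \ref{trap}.
\end{remark}

A chain of attractors $\emptyset=A_0\subsetneq\dots\subsetneq A_p=M$ gives the \emph{Morse decomposition} with sets $A_j\cap R_{j-1}$. By \cite{Liu1}, the random chain recurrent set $\mathcal{CR}_\varphi$ is given by (\ref{con}). We use only this description of it.

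We next collect the standard results needed below.

\begin{proposition}\label{flow}
(i) Almost surely $\varphi_n\in G$. The $C^2$-norms of $\varphi_1$ and $\varphi_1^{-1}$ have moments of all orders. The flow depends smoothly on parameters that enter the coefficients smoothly.

(ii) Each time-$n$ map of the control system in (H1) lies in the support of the law of $\varphi_n$ in $G$.

(iii) If (H2) holds at $x$, then almost surely the derivative of the $1$-jet $j^1_x\varphi_1$ with respect to Cameron--Martin shifts is surjective.
\end{proposition}

For (i) and the support theorem (ii) see \cite[Chapter 4 and Section 5.7]{Kun}. Part (iii) is the almost sure invertibility of the Malliavin matrix under H\"ormander's condition at the initial point \cite[Section 2.3]{Nua}, applied to the derivative flow on the frame bundle. Indeed, lifting vector fields to that bundle preserves brackets, and the value of a lift at a frame over $x$ is the $1$-jet of the field at $x$.

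By (ii), condition (H1) gives
\begin{equation}\label{supp}
\text{for every nonempty open }\mathcal O\subset G\text{ there is }n\ge1\text{ with }\PP(\varphi_n\in\mathcal O)>0.
\end{equation}

\begin{proposition}\label{lie}
Let $H$ be a closed subgroup of $G$, and let $\mathfrak h$ be the set of smooth vector fields whose flows lie in $H$. Then $\mathfrak h$ is an $H$-invariant Lie algebra, and it contains every smooth uniform limit of its elements. If $\mathfrak h$ contains all vector fields, then $H=G$.
\end{proposition}

This classical fact follows from the product and commutator formulas for flows and from Gronwall's inequality. For the last assertion, one approximates the generator of an isotopy by a field that is piecewise constant in time.

\begin{proposition}\label{disc}
{\rm (Disc theorem \cite[Section 8.3]{Hir}).} Let $d\ge2$, and let $D\subset M$ be a finite disjoint union of smooth closed $d$-discs. Every smooth embedding $D\to M$, assumed orientation preserving if $M$ is oriented, extends to an element of $G$.
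\end{proposition}

Fix a Morse function $F$, and a metric for which the flow of $-\nabla F$ is Morse--Smale \cite{Sma}. For $-1\le k\le d$ put
\[
P_k=\bigcup_{{\rm ind}(z)\le k}W^u(z),\qquad Q_k=\bigcup_{{\rm ind}(z)>k}W^s(z).
\]
These are finite unions of embedded submanifolds, of dimension at most $k$ and $d-k-1$ respectively. The closure of $W^u(z)$ adds only points of unstable manifolds of lower index, and dually for $W^s(z)$. The sets $P_k,Q_k$ are compact and form an attractor--repeller pair of the gradient flow. So a compact set disjoint from one of them can be moved by $G$ into every neighbourhood of the other.

\begin{definition}
The \emph{level} of $K\in\mathcal K$ is
\[
\kappa(K)=\min\{k\ge-1:\ gK\cap Q_k=\emptyset\text{ for some }g\in G\}.
\]
\end{definition}

Thus $\kappa(K)=-1$ only for $K=\emptyset$. Every other value of $\kappa$ is the index of a critical point of $F$. Both $\kappa$ and $\dim$ are $G$-invariant Borel functions on $\mathcal K$. By ergodicity they are almost surely constant on an invariant random compact set.

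Finally, let $X_1,\dots,X_N$ be vector fields spanning every tangent space, and put $u_s=e^{s_1X_1}\cdots e^{s_NX_N}$. We restrict $s$ to a small ball in $\mathbb R^N$, so that $s\mapsto u_s(x)$ is a submersion for all $x$.

\begin{lemma}\label{gp}
Let $K$ be compact, and let $Y$ lie in a finite union of submanifolds of dimension at most $j$.

(i) If $j+\dim K<d$, then $u_sY\cap K=\emptyset$ for almost all $s$.

(ii) If $j+\dim K\le d$, then $\dim(u_sY\cap K)\le0$ for almost all $s$.

In particular $\kappa(K)\le\dim K$ when $K\ne\emptyset$.
\end{lemma}

\pf We may assume that $Y$ is a $j$-manifold. The set $Z=\{(s,y):u_s(y)\in K\}$ is the preimage of $K$ under a submersion, so $\dim Z\le N+j-d+\dim K$. In case (i) its projection to $\mathbb R^N$ is null. In case (ii), $\mathcal H^{N+\gamma}(Z)=0$ for all $\gamma>0$. Hence almost every slice is $\mathcal H^\gamma$-null \cite[Theorem 7.7]{Mat}. For the last assertion apply (i) to $Y=Q_k$ with $k=\lfloor\dim K\rfloor$. \epf

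\section{Proof of the main result}

We assume (H1) and (H2) until Theorem \ref{main} is proved.

\begin{lemma}\label{trap}
The sets of a pair $(A,R)$ are disjoint and invariant. For every $\e>0$ there is a finite random variable $\tau$ with the following properties almost surely.

(i) For each compact $Y\subset M\setminus R(\omega)$ there is $n_Y$ such that $\varphi_n(\omega)Y\subset A(\theta^n\omega)^\e$ whenever $n\ge n_Y+\tau(\theta^n\omega)$.

(ii) Whenever $n\ge\tau(\omega)+\tau(\theta^n\omega)$,
\begin{equation}\label{ar}
\varphi_n(\omega)\big(M\setminus R(\omega)^\e\big)\subset A(\theta^n\omega)^\e.
\end{equation}
\end{lemma}

\pf We have $A\subset U\subset M\setminus R$. Since $\varphi_1(\omega)U_n(\omega)=U_{n+1}(\theta\omega)$, the set $A$ is invariant. If $\varphi_j(\omega)x\in U(\theta^j\omega)$, then
\begin{equation}\label{enter}
\varphi_n(\omega)x\in U_{n-j}(\theta^n\omega)\qquad(n\ge j).
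\end{equation}
By Poincar\'e recurrence, $n-j\ge T(\theta^n\omega)$ for infinitely many $n$. So an orbit which visits $U$ does so infinitely often, and $R$ is invariant.

By compactness, all points of $Y$ visit $U$ by some time $n_Y$. Choose $\tau(\omega)$ so large that $U_{\tau(\omega)}(\omega)\subset A(\omega)^\e$ and that $\tau(\omega)\ge n_Y$ for $Y=M\setminus R(\omega)^\e$. Both assertions follow from (\ref{enter}). \epf

In particular, the probability of (\ref{ar}) tends to one as $n\to\infty$. The inclusion is symmetric under time reversal, since it is equivalent to $\varphi_n(\omega)^{-1}(M\setminus A(\theta^n\omega)^\e)\subset R(\omega)^\e$.

The next property is familiar for global pullback attractors \cite{CF}. Here it needs a proof, because $U$ may depend on the whole of $\omega$.

\begin{lemma}\label{past}
For every pair, $A$ is almost surely a function of the past and $R$ is almost surely a function of the future.
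\end{lemma}

\pf Let $\omega'$ have the same past as $\omega$ and an independent future. Then $\theta^{-n}\omega$ and $\theta^{-n}\omega'$ agree in all coordinates below $n$. Since $A$ is a limit in probability of functions of finitely many coordinates, the distance between $A(\theta^{-n}\omega)$ and $A(\theta^{-n}\omega')$ tends to zero in probability. Hence $A(\theta^{-n}\omega')$ misses $R(\theta^{-n}\omega)^\e$ with probability at least $1-\PP(A^\e\cap R^\e\ne\emptyset)-o(1)$.

Now $\varphi_n(\theta^{-n}\omega)=\varphi_n(\theta^{-n}\omega')$. By invariance and (\ref{ar}),
\[
\PP\big(A(\omega')\subset A(\omega)^\e\big)\ge1-\PP(A^\e\cap R^\e\ne\emptyset).
\]
Letting $\e\to0$ and exchanging $\omega,\omega'$ gives $A(\omega)=A(\omega')$ almost surely. The proof for $R$ is obtained by reversing time. \epf

Consequently, for $n\ge0$, attractors at $\omega$, the map $\varphi_n(\omega)$ and repellers at $\theta^n\omega$ are independent.

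\begin{lemma}\label{alt}
For two pairs $(A,R)$ and $(B,S)$, one of the following holds.

(i) Almost surely $B\subset A$ and $R\subset S$.

(ii) $gK\cap L\ne\emptyset$ for every $g\in G$, every $K$ in the support of the law of $B$ and every $L$ in the support of the law of $R$.
\end{lemma}

\pf The invariant event $\{B\cap R=\emptyset\}$ has probability $0$ or $1$. Suppose it has probability $1$. By invariance and (\ref{ar}), $\PP(B\subset A^\e)\ge\PP(B\cap R^\e=\emptyset)$. The right side tends to $1$ as $\e\to0$, so $B\subset A$. Reversing time gives $R\subset S$.

Otherwise $\varphi_n(\omega)B(\omega)$ meets $R(\theta^n\omega)$ almost surely, for every $n$. The set of triples $(K,g,L)$ with $gK\cap L\ne\emptyset$ is closed. By independence it contains the product of the supports of the laws of $B$, $\varphi_n$ and $R$. Now (\ref{supp}) gives (ii). \epf

Taking $B=A$ shows that an attractor determines its repeller.

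The first step of the next proof is a nonlinear form of the intersection argument of Kahane and Mattila; see \cite[Chapter 13]{Mat}.

\begin{lemma}\label{hit}
If $K,L$ are compact and $\dim K+\dim L>d$, then $\PP(\varphi_nK\cap L\ne\emptyset)>0$ for some $n$.
\end{lemma}

\pf By Frostman's lemma there are probability measures $\mu$ on $K$ and $\nu$ on $L$ which give balls of radius $r$ mass at most $Cr^\alpha$ and $Cr^\beta$ respectively, where $\alpha+\beta>d$ and $\beta\le d$. Fix $x_0\in{\rm supp}\,\mu$ and $y_0\in{\rm supp}\,\nu$.

\emph{Step 1.} Let $g_s$, $s\in\mathbb R^N$, be a smooth family of diffeomorphisms. Suppose that $g_{s_0}(x_0)=y_0$ and that $s\mapsto j^1_{x_0}g_s$ is a submersion at $s_0$. We claim that $g_sK$ meets $L$ for a set of $s$ of positive Lebesgue measure.

Work in coordinates near $x_0$ and $y_0$. Take a small closed ball $\Sigma$ about $s_0$, and restrict $\mu,\nu$ to much smaller balls about $x_0,y_0$. For distinct $x,x'$ near $x_0$, put $e=(x'-x)/|x'-x|$. The map
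\[
s\mapsto\Big(g_s(x),\frac{g_s(x')-g_s(x)}{|x'-x|}\Big)\in\mathbb R^{2d}
\]
is $C^1$-close on $\Sigma$ to the submersion $s\mapsto(g_s(x_0),Dg_s(x_0)e)$. It therefore sends Lebesgue measure on $\Sigma$ to a measure with density bounded uniformly in $x,x'$. With $\rho=\max(\e,|x-x'|)$ we obtain
\[
{\rm Leb}\{s\in\Sigma:\ |g_sx-y|<\e,\ |g_sx'-y'|<\e\}\le C\e^{2d}\rho^{-d}.
\]
This set is empty unless $|y-y'|\le C\rho$. The implicit function theorem also gives ${\rm Leb}\{s\in\Sigma:|g_sx-y|<\e\}\ge c\e^d$ for small $\e$.

Put $Z_\e(s)=\e^{-d}(\mu\times\nu)\{(x,y):|g_sx-y|<\e\}$. Then
\[
\int_\Sigma Z_\e\,ds\ge c',\qquad
\int_\Sigma Z_\e^2\,ds\le C\iint|x-x'|^{\beta-d}\,d\mu(x)\,d\mu(x')<\infty,
\]
because $d-\beta<\alpha$. By the Cauchy--Schwarz inequality, the set $\{s\in\Sigma:{\rm dist}(g_sK,L)<\e\}$ has measure bounded below independently of $\e$. Letting $\e\to0$ proves the claim.

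\emph{Step 2.} The points at which (H2) holds form a nonempty open set. By (\ref{supp}), some $\varphi_n$ takes $x_0$ into this set with positive probability. Conditioning on that map and replacing $K,\mu,x_0$ by their images, we may assume that (H2) holds at $x_0$.

Let $h_1,h_2,\dots$ be smooth and dense in $L^2([0,1];\mathbb R^m)$. For $s\in\mathbb R^N$, let $g_s$ be the time-one map of (\ref{sde}) with $dW$ replaced by $dW+\sum_{j\le N}s_jh_j\,dt$. By Proposition \ref{flow}(iii), for some $N$ the map $s\mapsto j^1_{x_0}g_s$ is a submersion at $0$ with positive probability. Since $M$ has a countable base, there is a nonrandom open set $O\ne\emptyset$ such that, with positive probability, every point of $O$ equals $g_s(x_0)$ for some $s$ at which the jet map is a submersion.

Choose $n$ with $\PP(\varphi_n^{-1}y_0\in O)>0$, and let $f$ be an independent copy of $\varphi_n$. With positive probability, Step 1 applies to the family $fg_s$. By Fubini's theorem, $\PP(fg_sK\cap L\ne\emptyset)>0$ for some fixed $s$. By the Cameron--Martin theorem, the law of $fg_s$ is absolutely continuous with respect to that of $\varphi_{n+1}$. \epf

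\begin{lemma}\label{dim}
Every pair satisfies $\dim A+\dim R\le d$.
\end{lemma}

\pf Almost surely $\varphi_n(\omega)A(\omega)$ misses $R(\theta^n\omega)$. By independence, for almost every $(K,L)$ under the product of the laws of $A$ and $R$, we have $\PP(\varphi_nK\cap L\ne\emptyset)=0$ for all $n$. Apply Lemma \ref{hit}. \epf

We now turn to the borderline case. In the next two lemmas, $(A,R)$ and $(B,S)$ are pairs and $k$ is an integer such that
\begin{equation}\label{border}
1\le k\le d-1,\qquad\kappa(B)\le k,\qquad\dim R\le d-k.
\end{equation}
By Fubini's theorem, as in the last proof, we can fix $(A_*,B_*)$ in the support of the law of $(A,B)$, and $(R_*,S_*)$ in the support of the law of $(R,S)$, with the following properties. First, $\kappa(B_*)\le k$ and $\dim R_*\le d-k$. Second, every $\varphi_n$ lies almost surely in the open set
\[
\mathcal G=\{g\in G:\ gA_*\cap R_*=\emptyset,\ gB_*\cap S_*=\emptyset\}.
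\]
By (\ref{supp}), $\mathcal G$ is dense in $G$.

\begin{lemma}\label{double}
There are $g\in G$, $g_1,g_2\in\mathcal G$ and disjoint compact sets $D_1,D_2$ such that
\[
g=g_i\text{ on }D_i,\qquad B_*\cap g_i^{-1}R_*\subset{\rm int}\,D_i\qquad(i=1,2).
\]
\end{lemma}

\pf Put $P=P_k$ and $Q=Q_{k-1}$. The set $B_*$ can be moved into every neighbourhood of $P$. By Lemma \ref{gp}(i), $R_*$ can be moved off $P_{k-1}$, and hence into every neighbourhood of $Q$.

By Sard's theorem, for almost every $s$ the images under $u_s$ of the manifolds making up $P$ are transverse to those making up $Q$. Then only manifolds of dimensions $k$ and $d-k$ meet. The compact set $P\cap u_s^{-1}Q$ is therefore discrete, and so finite. Choose such a map $v_1$ and put $Z_1=P\cap v_1^{-1}Q$.

Since $k<d$ and $d-k<d$, Lemma \ref{gp}(i) gives a second such map $v_2$ with $v_2Z_1\cap Q=\emptyset$ and $v_2P\cap v_1Z_1=\emptyset$. Put $Z_2=P\cap v_2^{-1}Q$. Then $Z_1\cap Z_2=\emptyset$ and $v_1Z_1\cap v_2Z_2=\emptyset$.

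Let $\Delta_i$ be a union of disjoint closed discs about the points of $Z_i$, so small that $\Delta_1\cap\Delta_2=\emptyset$ and $v_1\Delta_1\cap v_2\Delta_2=\emptyset$. There are neighbourhoods $N_P$ of $P$ and $N_Q$ of $Q$ with $N_P\cap v_i^{-1}N_Q\subset{\rm int}\,\Delta_i$. Choose $a,b\in G$ with $aB_*\subset N_P$ and $bR_*\subset N_Q$. Put $D_i=a^{-1}\Delta_i$ and $g_i=b^{-1}v_ia$. Then
\[
B_*\cap g_i^{-1}R_*\subset{\rm int}\,D_i,\qquad g_1D_1\cap g_2D_2=\emptyset.
\]
These conditions are open in $(g_1,g_2)$, so we may perturb both maps into $\mathcal G$. Proposition \ref{disc} then gives $g$. \epf

Call a compact set $Y$ \emph{essential} if $gY\cap L\ne\emptyset$ for every $g\in G$ and every $L$ in the support of the law of $R$.

\begin{lemma}\label{horse}
Assume (\ref{border}). For almost every $\omega$, every essential compact set $Y\subset M\setminus S(\omega)$ satisfies $\dim(Y\cap R(\omega))>0$.
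\end{lemma}

\pf \emph{Step 1: choice of times.} Use Lemma \ref{double} and put $h_i=g^{-1}g_i$. This map is the identity on $D_i$. By compactness there are $\e>0$ and an open neighbourhood $\mathcal O$ of $g$ such that, for $f\in\mathcal O$ and $i=1,2$,
\begin{align}
fh_i(B_*^{2\e})\cap S_*^{2\e}&=\emptyset,\label{c1}\\
fh_i(A_*^{2\e})\cap R_*^{2\e}&=\emptyset,\label{c2}\\
B_*^{2\e}\cap(fh_i)^{-1}(R_*^{2\e})&\subset D_i.\label{c3}
\end{align}
Choose $\ell$ with $\PP(\varphi_\ell\in\mathcal O)>0$. By independence, the event
\begin{gather*}
A(\omega)\subset A_*^\e,\quad B(\omega)\subset B_*^\e,\quad\varphi_\ell(\omega)\in\mathcal O,\\
R(\theta^\ell\omega)\subset R_*^\e,\quad S(\theta^\ell\omega)\subset S_*^\e
\end{gather*}
has positive probability. Let $\tau$ be as in Lemma \ref{trap} for both pairs. For large $N$, the part $E$ of this event on which $\tau(\omega)\le N$ and $\tau(\theta^\ell\omega)\le N$ still has positive probability.

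Fix a typical $\omega$. List every $(2N+\ell)$-th visit of $\theta^t\omega$ to $E$ as $t_1<t_2<\cdots$. By the ergodic theorem and Proposition \ref{flow}(i), $t_j=O(j)$ and
\begin{equation}\label{lip}
{\rm Lip}\,\varphi_{t_j}(\omega)\le e^{Cj}
\end{equation}
for some finite $C$. Let $F_j\in\mathcal O$ be the flow map from time $t_j$ to time $t_j+\ell$. Let $\Phi_j$ be the flow map from time $t_j+\ell$ to time $t_{j+1}$. The latter interval has length at least $2N$, so (\ref{ar}) gives
\begin{equation}\label{c4}
\Phi_j(M\setminus S_*^{2\e})\subset B_*^{2\e},\qquad\Phi_j(M\setminus R_*^{2\e})\subset A_*^{2\e}.
\end{equation}

Now let $Y$ be as in the statement. By Lemma \ref{trap}(i), after discarding finitely many $t_j$ and increasing $C$, we have $\varphi_{t_1}(\omega)Y\subset B_*^{2\e}$.

\emph{Step 2: every itinerary occurs.} Given $i_1,\dots,i_q\in\{1,2\}$, consider the modified composition
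\[
\Psi=F_qh_{i_q}\Phi_{q-1}\cdots F_2h_{i_2}\Phi_1F_1h_{i_1}\varphi_{t_1}(\omega)\in G.
\]
Since $Y$ is essential, some $x\in Y$ has $\Psi x\in R(\theta^{t_q+\ell}\omega)$. Put
\[
x_1=\varphi_{t_1}(\omega)x,\qquad y_j=F_jh_{i_j}x_j,\qquad x_{j+1}=\Phi_jy_j.
\]

If $x_j\in B_*^{2\e}$, then $y_j\notin S_*^{2\e}$ by (\ref{c1}), and so $x_{j+1}\in B_*^{2\e}$ by (\ref{c4}). Hence all $x_j$ lie in $B_*^{2\e}$.

If $y_j\in R_*^{2\e}$, then $x_j\notin A_*^{2\e}$ by (\ref{c2}), and so $y_{j-1}\in R_*^{2\e}$ by (\ref{c4}). Since $y_q\in R_*^{2\e}$, all $y_j$ lie in $R_*^{2\e}$.

By (\ref{c3}), $x_j\in D_{i_j}$, and therefore $h_{i_j}x_j=x_j$. Thus the inserted maps do not move this orbit, and it is a true orbit of $\varphi$. By invariance, $x\in R(\omega)$.

\emph{Step 3: dimension.} Let $X$ be the set of $x\in Y\cap R(\omega)$ with $\varphi_{t_j}(\omega)x\in D_1\cup D_2$ for all $j$. By Step 2 and compactness, the itinerary map $X\to\{1,2\}^{\mathbb N}$ is onto. Give two sequences distance $2^{-j}$ when they first differ at place $j$. By (\ref{lip}), points with such itineraries are at distance at least ${\rm dist}(D_1,D_2)e^{-Cj}$. So the itinerary map is H\"older continuous. Its image has dimension $1$, and hence $\dim X>0$. \epf

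\begin{lemma}\label{order}
If $A$ and $B$ are random local attractors and $\kappa(B)\le\kappa(A)$, then $B\subset A$ almost surely.
\end{lemma}

\pf Let $R,S$ be the dual repellers and $k=\kappa(B)$. Suppose the conclusion fails. Then Lemma \ref{alt}(ii) holds, $B$ and $R$ are nonempty, and $k\ge0$. Moreover, for almost every $\omega$, a compact set is essential as soon as $B(\omega)$ can be moved into each of its neighbourhoods. In particular $P_k$ is essential.

Recall that $G$ can move a finite set into any nonempty open set. If $k=0$, the finite set $P_0$ is essential. This forces $R=M$ and $A=\emptyset$, contrary to $\kappa(A)\ge0$. If $k=d$, then $A$ cannot be moved off the finite set $Q_{d-1}$. This forces $A=M$ and $R=\emptyset$, again a contradiction.

Hence $1\le k\le d-1$. Since $\dim A\ge\kappa(A)\ge k$, Lemma \ref{dim} gives $\dim R\le d-k$. So (\ref{border}) holds.

Fix a typical $\omega$. We construct an essential compact set $Y\subset M\setminus S(\omega)$ which lies in a finite union of submanifolds of dimension at most $k$.

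\emph{Case 1: $\dim B>k$.} Then $\dim S<d-k$ by Lemma \ref{dim}. By Lemma \ref{gp}(i) we can take $Y=u_sP_k$ for a suitable $s$.

\emph{Case 2: $\dim B\le k$.} Choose a Morse function $F'$ which is negative on $B(\omega)$ and positive on $S(\omega)$. Choose a Morse--Smale metric for it, and let $P_k',Q_k'$ be the associated sets. Put $Y=P_k'\cap\{F'\le0\}$. By Lemma \ref{gp}(i), a small isotopy moves $B(\omega)$ off $Q_k'$ and keeps it in $\{F'<0\}$. The flow of $-\nabla F'$ then carries it into every neighbourhood of $Y$. So $Y$ is essential.

In both cases $u_sY$ is essential and disjoint from $S(\omega)$ for all small $s$. Lemma \ref{horse} gives $\dim(u_sY\cap R(\omega))>0$ for all these $s$. Since $k+\dim R\le d$, this contradicts Lemma \ref{gp}(ii). \epf

\noindent{\bf Proof of Theorem \ref{main}.} By Lemma \ref{order}, the attractors are totally ordered and each is determined by its level. The level of a nonempty attractor is the index of a critical point of $F$, and $F$ was arbitrary. This gives the chain and the bound on $p$. The assertions about $A_j$ and $R_j$ are Lemmas \ref{past} and \ref{dim}.

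By Lemma \ref{alt}, the $R_j$ decrease and each $C_j$ is nonempty. Every Morse decomposition comes from a subchain of $(A_j)$, so $(C_j)$ is the finest one. A point of $C_j$ lies in $A_i$ for $i\ge j$ and in $R_i$ for $i<j$. Conversely, if $x\in\bigcap_i(A_i\cup R_i)$ and $j$ is least with $x\in A_j$, then $x\in C_j$. Hence $\mathcal{CR}_\varphi=\bigcup_jC_j$. \epf

Theorem \ref{gen} is a statement about controllability on $G$. For closely related results see \cite{AS,JC} and the work of Lukatskii described in \cite{JC}. We give a direct proof of the form we need.

\medskip\noindent{\bf Proof of Theorem \ref{gen}.} Let $\Gamma(V)$ be the group generated by the flows of $V=(V_1,\dots,V_m)$. It is unchanged by rescaling $V$. Using large controls for a short time, and then the zero control, we approximate every element of $e^{V_0}\Gamma(V)$ at time one. So if $\Gamma(V)$ is dense in $G$, then (H1) holds for every drift, with $n=1$.

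For $g\in G$ and $\e>0$, the set of $V$ for which $\Gamma(V)$ comes within $\e$ of $g$ is open. As $G$ is separable, it suffices to show that this set is dense. By Lobry's theorem \cite{Lob}, we may start from a tuple with $\Gamma(V)$ transitive on $M$ and $V_1\not\equiv0$.

Take a chart $O$ in which $V_1=\partial_1$. For a field $X$ compactly supported in $O$, let $X^1$ be its first component. The fields $X^1X$ span all fields compactly supported in $O$. Indeed, if $\chi$ is a cutoff equal to $1$ on the support of $Y$, and $X_\pm=\chi\partial_1\pm Y$, then
\[
X_+^1X_+-X_-^1X_-=2(Y+Y^1\partial_1),
\]
and $Y\mapsto Y+Y^1\partial_1$ is invertible. By transitivity, a partition of unity and Proposition \ref{lie}, the flows of these fields together with $\Gamma(V)$ generate a dense subgroup of $G$. So $g$ is within $\e/2$ of a finite product of flow maps of the $V_i$ and of fields $Z_j=X_j^1X_j$, $1\le j\le J$.

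Fix any $q\ge2$ and replace $V_2$ by
\[
V_2^\lambda=V_2+\lambda^{-q}\sum_{j=1}^J\cos(j\lambda x_1)X_j.
\]
This field tends to $V_2$ in $C^{q-1}$ as $\lambda\to\infty$. Let $\mathfrak h_\lambda$ be the Lie algebra of the closure of $\Gamma(V^\lambda)$. Let $c\ge0$ be a smooth function of integral one supported near $0$, and put $\tilde X_j=\int c(t)(e^{tV_1})^*X_j\,dt$. By Proposition \ref{lie}, the complexification of $\mathfrak h_\lambda$ contains
\[
\Xi_j=2\lambda^q\int c(t)e^{-{\rm i}j\lambda t}(e^{tV_1})^*V_2^\lambda\,dt
=e^{{\rm i}j\lambda x_1}\tilde X_j+O(\lambda^{-1}).
\]
The error estimate holds in $C^1$, by repeated integration by parts in $t$ in all nonresonant terms. Hence $\mathfrak h_\lambda$ contains the real field
\[
\frac{\rm i}{2j\lambda}[\Xi_j,\overline\Xi_j]=\tilde X_j^1\tilde X_j+O(\lambda^{-1}),
\]
with the error now measured in $C^0$. Take the support of $c$ small, and then $\lambda$ large. These fields are uniformly close to the $Z_j$, so by Gronwall's inequality their flows are close to those of the $Z_j$. Thus $\Gamma(V^\lambda)$ comes within $\e$ of $g$. Since $q$ was arbitrary, density follows.

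Finally, consider the condition that at some point the $1$-jets of $({\rm ad}\,V_1)^{2j}V_2$, $1\le j\le d+d^2$, form a basis. It is open, it is unchanged by rescaling, and it implies (H2). It is also dense. In a chart with $V_1=\partial_1$ these fields are $\partial_1^{2j}V_2$, and their $1$-jets consist of disjoint sets of Taylor coefficients of $V_2$, which can be perturbed freely. \epf

\section{Two examples}

Both examples are on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. The first shows that Theorem \ref{main} covers additive noise. The second shows that its bound is sharp.

\begin{example}\rm
\emph{For a residual set of $b\in C^\infty(\mathbb T^d;\mathbb R^d)$ and every $\sigma\ne0$, the equation $dx=b(x)\,dt+\sigma\,dW$, with $d$-dimensional $W$, satisfies (H1) and (H2).}

The fields $\partial_1^{2j}b$ belong to $\mathcal L$. So (H2) holds on an open dense set, by the last paragraph of Section 3. For (H1) we average translates of the drift, as in \cite{Ag,AK}. Write $b=\sum_kb_ke^{{\rm i}k\cdot x}$, and let $\mathcal S$ be the closure of the set of maps in (H1). It is a semigroup.

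Put $z(t)=\sigma\int_0^tu$ and $x=y+z$, so that $\dot y=b(y+z(t))$. Let $q$ be a real trigonometric polynomial with mean zero and $|q|<1$. Letting $z(t)$ oscillate rapidly, we approximate the flow of
\[
\dot y=\int b(y+z)\big(1+q(z+tb_0)\big)\,dz=b_0+Z_q(y-tb_0).
\]
Here $dz$ is normalized Haar measure and $Z_q(y)=\int b(y+z)q(z)\,dz$. The endpoint $z(1)$ can be prescribed freely. So $\mathcal S$ contains all translations and all maps $e^{Z_q}$. Replacing $q$ by $tq/n$ and taking $n$-th powers, we get $e^{tZ_q}\in\mathcal S$ for every real $t$.

Thus $\mathcal S$ contains a closed group whose complexified Lie algebra contains the constant fields and all $b_ke^{{\rm i}k\cdot x}$. Taking brackets, it also contains
\begin{equation}\label{br}
\big((b_k\cdot l)b_l-(b_l\cdot k)b_k\big)e^{{\rm i}(k+l)\cdot x}.
\end{equation}
For $k\ne l$, the vectors $(v\cdot l)w-(w\cdot k)v$ with $v,w\in\mathbb C^d$ span $\mathbb C^d$. Indeed, a nonzero functional $\xi$ annihilating them would satisfy $l\otimes\xi=\xi\otimes k$, which forces $k=l$.

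Given $n\in\mathbb Z^d\setminus\{0\}$, choose $d$ decompositions $n=k_j+l_j$ with all the vectors $\pm k_j,\pm l_j$ distinct. The determinant of the $d$ corresponding vectors in (\ref{br}) is a nonzero polynomial in independent Fourier coefficients of $b$. It is therefore nonzero on an open dense set. On the intersection of these sets over $n$, the Lie algebra contains all trigonometric vector fields. Proposition \ref{lie} gives $\mathcal S=G$.
\end{example}

\begin{example}\label{sharp}\rm
\emph{For every $d$ there is an equation on $\mathbb T^d$ satisfying (H1) and (H2) with $p=d+1$.}

Start with the product equation
\begin{equation}\label{prod}
dx_i=a\,(\cos x_i\circ dW^{2i-1}+\sin x_i\circ dW^{2i}),\qquad1\le i\le d.
\end{equation}
Add the independent noise $\delta\sum_{j=1}^2Z_j\circ d\tilde W^j$, where $\delta>0$ and $(Z_1,Z_2)$ belongs to the residual set constructed in the proof of Theorem \ref{gen}. Then (H1) and (H2) hold, and the law of $f=\varphi_1$ has full support in $G$. By ellipticity, $f(x)$ has a density bounded uniformly in $x$. Since there is no drift, $f^{-1}$ has the same law as $f$. Write $f_t=f(\theta^t\omega)$.

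Take $F=\frac12\sum_i(1-\cos x_i)$ and the flat metric. Then $P_k$ and $Q_k$ are unions of tori of dimensions $k$ and $d-k-1$. We show that, for large $a$ and small $\delta$, there is an attractor of each level $k\in\{0,\dots,d-1\}$. Together with $\mathbb T^d$, these give $p=d+1$.

\emph{Step 1: coverings.} We use the ellipsoid coverings of Douady and Oesterl\'e \cite{DO}. Put $s=k+\frac13$ and $J_k(x)=\sigma_1\cdots\sigma_k\sigma_{k+1}^{1/3}$, where $\sigma_1\ge\dots\ge\sigma_d$ are the singular values of $Df(x)$. For $\delta=0$ this matrix is diagonal, with independent entries distributed as $e^{aW_1-a^2/2}$. Hence $\EE J_k(x)\le d2^de^{-a^2/9}$. Moreover $Df(x)$ is continuous in $(\delta,x)$ in every $L^p$. So we can make $\sup_{k,x}\EE J_k(x)$ as small as we wish by taking $a$ large and then $\delta$ small.

Let $\Lambda=\Lambda(f)$ be one plus the sum of the suprema of the first two derivatives of $f$ and $f^{-1}$. We cover the image of a ball $B(x,r)$ by balls, called its \emph{children}, as follows. If $\Lambda^2r\le1$, Taylor's formula puts the image in a box with half-sides $2\sigma_jr$. We cover this box by at most $C_d\sigma_1\cdots\sigma_k/\sigma_{k+1}^k$ balls of radius $\sigma_{k+1}r$. Otherwise we use one ball of radius $\Lambda r$.

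All children have radii in $[r/\Lambda,\Lambda r]$. For $r\le r_0$, the expected sum of the $s$-th powers of their radii is at most
\[
r^s\big(C_d\,\EE J_k(x)+\EE[\Lambda^d;\Lambda^2r_0>1]\big)\le r^s/2,
\]
once $a$, $\delta$ and $r_0<1$ are suitably fixed.

Let generation $1$ be a cover of $P_k$ by $O(r_*^{-k})$ open balls of radius $r_*<r_0$. Generation $t+1$ consists of the children, under $f_t$, of those balls of generation $t$ whose radius is at most $r_0$. Let $w_t$ be the sum of the $s$-th powers of the radii in generation $t$. Then $\EE w_t\le2^{1-t}w_1$ and $w_1=O(r_*^{1/3})$. For small $r_*$, the probability that any radius ever exceeds $r_0$ is at most $2w_1r_0^{-s}<1$.

Put $K_+=\{F\le k+\frac23\}$ and $K_-=\{F\ge k+\frac13\}$. These sets miss $Q_k$ and $P_k$ respectively. Let $E_+$ be the event that $f_0K_+$ is covered by generation $1$ and that no radius exceeds $r_0$. It depends only on the future. It has positive probability, by full support and independence.

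Define a past event $E_-$ in the same way, using $K_-$, $Q_k$, the maps $f_{-1}^{-1},f_{-2}^{-1},\dots$, the same radii $r_0,r_*$, and the exponent $s'=d-k-1+\frac13$. Then $\PP(E_+\cap E_-)>0$.

\emph{Step 2: long crossings are unlikely.} We claim that, for $n\ge3$,
\begin{equation}\label{cross}
\PP\big(\omega\in E_+,\ \theta^n\omega\in E_-,\ \varphi_n(\omega)K_+\cap K_-\ne\emptyset\big)\le Cn2^{-n}.
\end{equation}
On this event take an orbit from $K_+$ to $K_-$. At each time $1\le t\le n-1$ it lies in a forward ball of radius $r_t$ and in a backward ball of radius $\rho_t$. We choose these balls along lines of descent.

Put $c=r_0/r_*$. Then $r_1/\rho_1\ge1/c$ and $r_{n-1}/\rho_{n-1}\le c$. Let $t\ge1$ be least with $r_{t+1}/\rho_{t+1}\le c$, so that $r_t/\rho_t\ge1/c$. It follows that $r_t$ and $\rho_{t+1}$ differ by a factor of at most $c\Lambda(f_t)$. Hence the centres $z,z'$ of these two balls satisfy
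\[
{\rm dist}(f_t(z),z')\le2c\Lambda(f_t)^2\eta,\qquad\eta=\min(r_t,\rho_{t+1}).
\]

For a fixed time and two fixed balls, this inequality has probability at most
\[
\PP\big({\rm dist}(f(z),z')\le\eta^{1-1/(3d)}\big)+\PP\big(2c\Lambda^2>\eta^{-1/(3d)}\big)\le C\eta^{d-1/3}.
\]
Here we used the bounded density and the moments of $\Lambda$. Since $s+s'=d-\frac13$, the bound is at most $Cr_t^s\rho_{t+1}^{s'}$. The forward balls at time $t$, the map $f_t$ and the backward balls at time $t+1$ are independent. Summing over all pairs of balls and over $t$ gives $C\sum_t2^{-t}2^{-(n-t)}$, which proves (\ref{cross}).

\emph{Step 3: the attractor.} By the Borel--Cantelli lemma, there are $N$ and a set $E\subset E_+\cap E_-$ of positive probability on which the event in (\ref{cross}) fails for all $n\ge N$. Since $\theta$ is aperiodic, we may shrink $E$ so that all its return times are at least $N$. Then
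\[
\varphi_n(\omega)K_+\subset\{F<k+\tfrac13\}\quad\text{whenever }n\ge1\text{ and }\omega,\theta^n\omega\in E.
\]
Put $U(\omega)=\varphi_j(\theta^{-j}\omega)\{F<k+\frac23\}$, where $j\ge0$ is least with $\theta^{-j}\omega\in E$. This set is forward invariant. It is a pre-attractor, with $T(\omega)$ the second smallest such $j$. Its attractor $A$ is a decreasing intersection of images of $K_+$ under elements of $G$. Hence $\kappa(A)\le k$.

If $\kappa(A)<k$, then by compactness one of these images can be moved off $Q_{k-1}$, and hence so can $P_k\subset K_+$. This is impossible, because $P_k$ and $Q_{k-1}$ contain tori of complementary dimensions with intersection number $1$ modulo $2$. Therefore $\kappa(A)=k$.
\end{example}

\section{Some discussions}

Under (H1) and (H2), the attractors defined at integer times are invariant at all times. Indeed, for real $t$ the set $\varphi(t,\theta_{-t}\omega)A(\theta_{-t}\omega)$ is again an attractor in the sense of Definition \ref{def}, and it has the same level as $A$. By Lemma \ref{order} it equals $A(\omega)$ almost surely.

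The proof of Theorem \ref{main} uses the equation only through (\ref{supp}), the conclusion of Lemma \ref{hit} and the bound $\EE\log^+{\rm Lip}\,\varphi_1<\infty$. So the theorem also holds for products of independent, identically distributed elements of $G$ with these three properties.

Ellipticity alone gives neither the total order nor the bound $d+1$. Each coordinate of the unperturbed equation (\ref{prod}) is a random M\"obius flow of the circle, with a random sink and a random source \cite{Bax}. The product therefore has a Morse decomposition with $2^d$ sets, and for $d\ge2$ its attractors are not nested. We do not know whether every elliptic equation has a finest Morse decomposition. It is natural to ask whether $2^d$ is the bound in that generality.

Finally, our attractors are those of \cite{Liu1}, which are the ones that describe random chain recurrence. The weak attractors of \cite{CDS,ACR} are only required to attract in probability. Lemmas \ref{past}, \ref{alt} and \ref{dim} use no more than this, but Lemma \ref{horse} uses the pathwise statement of Lemma \ref{trap}. We do not claim Theorem \ref{main} for weak attractors.

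\end{document}
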